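\documentclass{llncs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{amsmath,amssymb}

\def\AEC{{\sc Activation Edge-Cover}}
\def\FL{{\sc Facility Location}}
\def\MPEC{{\sc Min-Power Edge-Cover}}
\def\SC{{\sc Set-Cover}}
\def\opt{\mathsf{opt}}
\def\lp{\mathsf{lp}}
\def\val{\mathsf{val}}
\def\pay{\mathsf{pay}}
\def\Ex{\mathbb{E}}
\def\one{\mathbf{1}}
\def\bom{\bar{\omega}}

\begin{document}

\title{Activation edge-cover and facility location \\ below the harmonic bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
If every set covers at most $k$ elements, can the ratio $\ln k$ be improved by more than an additive constant?
We show that it can, even for the more general {\AEC} problem.
For this problem Nutov and Shalom gave the ratios $1+\ln(\Delta+1)$ and $1+\omega(\theta)\approx\ln\theta-\ln\ln\theta$,
where $\Delta$ is the maximum number of terminal neighbors of a node and $\theta$ is the slope.
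We obtain expected ratio $\ln\Delta-(\frac12-o(1))\ln\ln\ln\Delta$.
This is new already for {\SC}, with or without weights, and it also bounds the integrality gap of the standard relaxation.
The proof shows that shortly before randomized rounding ends, the fractional value of the residual instance becomes negligible,
no matter how the sets intersect.
We also show that the ratio $1+\omega(\theta)$ is optimal for every slope unless P${}={}$NP,
but that it can be beaten in its two main applications.
For {\FL} with opening costs at most $\theta$ times the service costs we subtract $(\frac12-o(1))\ln\ln\ln\theta$ from it,
and for {\MPEC} we improve $1.2785$ to $73/60<1.2167$.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a loopless multigraph in which each $uv$-edge $e$ has two non-negative {\bf thresholds} $t^e_u,t^e_v$.
An {\bf assignment} of non-negative numbers $a_v$ to the nodes {\bf activates} $e$ if $a_u\ge t^e_u$ and $a_v\ge t^e_v$.
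Its {\bf value} is $\sum_v a_v$. We study the following problem in the activation model of Panigrahi \cite{P}.

\begin{center}\fbox{\begin{minipage}{0.96\textwidth}
\underline{\AEC}\\
{\em Input:} A multigraph $G=(V,E)$ with thresholds, and terminals $R\subseteq V$.\\
{\em Output:} A least value assignment that activates an edge at every terminal.
\end{minipage}}\end{center}

Two parameters govern the known ratios. The first is the largest number $\Delta$ of terminals adjacent to one node.
For the second, let $q_u$ be the least threshold $t^e_u$ at a terminal $u$, and let $q_u+c_u$ be the least sum $t^e_u+t^e_v$ over the edges at $u$.
An instance has {\bf slope} at most $\theta$ if $c_u\le\theta q_u$ for all $u\in R$.
Let $\omega(\theta)$ be the positive solution of $\omega e^{1+\omega}=\theta$;
then $1+\omega(\theta)=\ln\theta-\ln\ln\theta+o(1)$ as $\theta\to\infty$.
The main theorem of Nutov and Shalom \cite{NS} gives three ratios:
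$1+\omega(\theta)$, $1+\ln(\Delta+1)$, and $1+\ln\Delta$ when $R$ is an independent set.

We improve the last two by an unbounded term, and show that the first is optimal.
Our algorithms are randomized, their ratios are in expectation, and their running time is polynomial also when $\Delta$ and $\theta$ are part of the input.
Table~\ref{tbl} lists the results; $H_k$ is the $k$-th harmonic number.

\begin{theorem}\label{t:main}
As $\Delta\to\infty$, {\AEC} admits ratio
$$\ln\Delta-\tfrac12\ln\ln\ln\Delta+O(\ln\ln\ln\ln\Delta)\ .$$
\end{theorem}

\begin{theorem}\label{t:hard}
For every rational $\theta>0$ and every constant $\gamma<1+\omega(\theta)$, it is NP-hard to approximate
{\AEC} with slope at most $\theta$ within $\gamma$.
\end{theorem}

\begin{table}[htbp]
\centering\small
\begin{tabular}{|l|l|l|}\hline
Problem & Previous ratio & This paper\\\hline
{\AEC} & $1+\ln(\Delta+1)$ & $\ln\Delta-(\frac12-o(1))\ln\ln\ln\Delta$\\
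\quad with slope $\theta$ & $1+\omega(\theta)$ & matching hardness\\\hline
{\sc Weighted} $k$-{\SC} & $H_k-\Omega(\ln^2k/k)$ & $\ln k-(\frac12-o(1))\ln\ln\ln k$\\\hline
$\theta$-bounded {\FL} & $1+\omega(\theta)$ & $1+\bom(\theta)$\\
\quad as $\theta\to\infty$ & & $1+\omega(\theta)-(\frac12-o(1))\ln\ln\ln\theta$\\\hline
{\MPEC} & $1.2785$ & $73/60<1.2167$\\\hline
\end{tabular}
\smallskip
\caption{The previous ratio for $k$-{\SC} is from \cite{GLL}, and the others are from \cite{NS}.}
\label{tbl}
\end{table}

Theorem~\ref{t:main} rests on a general statement about randomized rounding, Theorem~\ref{t:collapse}, which is our main technical contribution.
Theorem~\ref{t:hard} adapts the reduction of Guha and Khuller \cite{GK} for metric facility location.
We next discuss three special cases.

\paragraph{\sc Weighted Set-Cover}\ \\
Here the elements are the terminals and have threshold $0$, while each set is a non-terminal whose threshold is its weight.
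With sets of size at most $k$, the greedy algorithm has ratio $H_k$ \cite{Joh,Lov,Chv}.
This was lowered by $o(1)$ by Hassin and Levin \cite{HL}, and then to $H_k-\Omega(\ln^2k/k)$ by Gupta, Lee and Li \cite{GLL}.
For unit weights, F\"urer and Yu \cite{FY} reach about $H_k-0.6402$ for large $k$.
Improvements of Lov\'asz's bound $H_k$ on the integrality gap are surveyed in \cite{BH}.
To our knowledge, all earlier upper bounds are $\ln k-O(1)$, even for unit weights.
Trevisan \cite{Tre} proved hardness $\ln k-O(\ln\ln k)$. Our proof of Theorem~\ref{t:main} gives:

\begin{corollary}\label{c:sc}
{\sc Weighted} $k$-{\SC} admits ratio $\ln k-(\frac12-o(1))\ln\ln\ln k$ with respect to its standard LP relaxation.
\end{corollary}

\paragraph{\FL}\ \\
The terminals are clients and the other nodes are facilities.
An edge $uv$ has the service cost $d_{uv}$ as its threshold at the client $u$, and the opening cost $w_v$ as its threshold at the facility $v$.
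The instance is {\bf $\theta$-bounded} if $w_v\le\theta d_{uv}$ on every edge. It then has slope at most $\theta$.
When all edges at a facility have equal service costs, \cite{NS} improves $1+\omega(\theta)$ to $1+\bom(\theta)$, where
$$\bom(\theta)=\max_{j\ge1}\frac{H_j-1}{1+j/\theta}\ .$$
The difference between these two ratios is bounded. We gain an unbounded term, for arbitrary service costs.

\begin{theorem}\label{t:fl}
As $\theta\to\infty$, $\theta$-bounded {\FL} admits ratio
$$\ln\theta-\ln\ln\theta-\tfrac12\ln\ln\ln\theta+O(\ln\ln\ln\ln\theta)\ .$$
It also admits ratio $1+\bom(\theta)$ for every $\theta>0$.
\end{theorem}
The second statement is an easy consequence of a rounding scheme of Young \cite{You}.

\paragraph{\MPEC}\ \\
This is the case where both thresholds of each edge are equal to its cost.
C\u{a}linescu, Kortsarz and Nutov \cite{CKN} obtained ratio $1.406$, and $73/60$ in the bipartite case.
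The ratio $1+\omega(1)<1.2785$ of \cite{NS} is the best one listed in the recent paper \cite{BN}.
We match the bipartite ratio in all graphs.

\begin{theorem}\label{t:mp}
{\MPEC} admits ratio $73/60$.
\end{theorem}

The dependence on the slope is now settled, but the dependence on $\Delta$ is not.
The best saving below $\ln k$ for $k$-{\SC} lies between $\Omega(\ln\ln\ln k)$ and $O(\ln\ln k)$, and we do not close this gap.
Proposition~\ref{p:limit} shows that the order $\ln\ln\ln k$ is the limit of our method, and that its constant $\frac12$ cannot be raised above $1$.
The triple logarithmic gains are asymptotic; we claim nothing from them for practical values of $\Delta$ or $\theta$.

Section~\ref{s:round} develops the rounding method.
Sections~\ref{s:main}, \ref{s:hard}, \ref{s:fl} and~\ref{s:mp} prove Theorems~\ref{t:main}, \ref{t:hard}, \ref{t:fl} and~\ref{t:mp}, in this order.

\section{Rounding a fractional partition}\label{s:round}

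A {\bf fractional partition} of $R$ is a finite family of subsets $S\subseteq R$, with repetitions allowed,
together with {\bf rates} $x_S>0$ such that $\sum_{S\ni u}x_S=1$ for all $u\in R$.
Given weights $w_S\ge0$ and $U\subseteq R$, let
$$\lp(U)=\min\Big\{\sum_S w_Sz_S:\ z\ge0,\ \sum_{S\ni u}z_S\ge1\ \text{ for all } u\in U\Big\}\ .$$
Give each set $S$ an independent Poisson clock of rate $x_S$.
Let $U_t$ be the set of elements that lie in no set whose clock rang in $[0,t]$. Thus $\Pr[u\in U_t]=e^{-t}$.

Throughout this section $T$ exceeds a sufficiently large absolute constant, and
$$L=\ln\ln T,\quad r=\Big\lfloor\frac{\sqrt{\ln T}}{L^2}\Big\rfloor,\quad b=L^3,\quad \lambda=\frac{r}{b^2},\quad
\rho_S=\max\Big\{1,\frac{|S|e^{-T}}{\lambda}\Big\}\ .$$
Note that $\ln\lambda=\frac12L-8\ln L-o(1)$.
The next theorem says that the fractional value collapses while the sets may still have $\lambda\to\infty$ uncovered elements on average.

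\begin{theorem}\label{t:collapse}
For every fractional partition and all weights,
$$\Ex\,\lp(U_T)\le\frac1L\sum_S\rho_Sw_Sx_S\ .$$
\end{theorem}

We first derive the algorithm.

\medskip
\begin{algorithm}[H]\caption{Rounding with parameter $T$}\label{alg}
take every set whose clock rings in $[0,T]$\;
find an optimal solution $z$ of $\lp(U_T)$, and take each set $S$ independently with probability $1-e^{-Lz_S}$\;
for each element that is still uncovered, take a cheapest set containing it\;
\end{algorithm}
\medskip

\begin{corollary}\label{c:round}
Algorithm~\ref{alg} returns a cover of expected weight at most $\sum_S(T+2\rho_S)w_Sx_S$.
\end{corollary}
\begin{proof}
In expectation, step 1 costs at most $T\sum_Sw_Sx_S$ and step 2 at most $L\,\Ex\,\lp(U_T)$.
An element $u$ reaches step 3 with probability at most $e^{-T-L}$, and then costs at most $\sum_{S\ni u}w_Sx_S$.
Since $\lambda\le e^L$, step 3 costs at most $\sum_S|S|e^{-T-L}w_Sx_S\le\sum_S\rho_Sw_Sx_S$.
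\qed\end{proof}

Here is the idea behind Theorem~\ref{t:collapse}.
A few sets retain far more than $\lambda$ uncovered elements, and we want to cover $U_T$ using these.
To find them, we follow groups of up to $r$ elements of a set.
Each group carries a mass that grows as long as all its members remain uncovered.
The mass is paid for once, but it serves every member.
The difficulty is to show that almost every uncovered element receives its share.

That small codegrees permit economical covers is known from the nibble method, cf.\ \cite{ABKV}, but we have no codegree assumption.
Instead, we find a time at which most surviving pairs have small codegree, and from then on we keep the degrees of the groups below fixed caps.
The caps are inspired by the container method \cite{BMS,ST}
and by the fact, used for example in \cite{ALWZ}, that the link of a maximal overloaded set is spread.
All of this belongs to the analysis only.

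\paragraph{Notation.}
We will construct random numbers $\phi_S\ge0$ with
\begin{equation}\label{e:goal}
\sum_{S\ni u}x_S\phi_S\ge1\quad(u\in U_T),\qquad\qquad \Ex\,\phi_S\le\rho_S/L\ .
\end{equation}
Then $z_S=x_S\phi_S$ proves the theorem. We start from $\phi=0$, and to {\bf buy} $y$ units of $S$ means to add $y$ to $\phi_S$. Put
$$m=\lceil2L\rceil,\quad J=4r,\quad \Gamma=r^{2r},\quad K=\ln^2T,\quad t_i=T-\Gamma^{3(mJ-i)}\quad(0\le i\le mJ).$$
As $\ln r\le L/2$, we have $3mJ\ln\Gamma\le36L^2r^2\le\ln T$, so $t_0\ge0$.
For large $T$ we also have $\lambda\ge1$, $b\le r$, and
\begin{equation}\label{e:par}
\frac{\lambda(1+\ln T)}{K}\le\frac1b,\qquad \frac{\lambda}{2^m}\le\frac1b,\qquad
\frac{2rK}{\Gamma}\le\frac1{(b\lambda)^2},\qquad \frac{4m+2}{b}\le\frac1L\ .
\end{equation}

Let $p(t)=e^{t-T}$. Let $\mu(A)\le|A|$ be the total rate of the sets that meet $A$.
The {\bf codegree} $\kappa(u,v)$ is the total rate of the sets that contain both $u$ and $v$.
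Thus $\kappa(u,u)=1$ and $\mu(\{u,v\})=2-\kappa(u,v)$.

We use the standard calculus of Poisson processes.
Suppose that a bounded adapted process $X$ drops by $\delta_t(S)$ if $S$ rings at time $t$,
and grows continuously at rate $\sum_Sx_S\delta_t(S)$ between rings. Then $X$ is a martingale, and
\begin{equation}\label{e:var}
\Ex\big(X(t'')-X(t')\big)^2=\Ex\int_{t'}^{t''}\sum_Sx_S\,\delta_t(S)^2\,dt\ .
\end{equation}

\paragraph{Crowded elements.}
The process $n_S(t)=p(t)|S\cap U_t|$ is a non-negative martingale with $n_S(0)\le\lambda\rho_S$. Let
$$n^*_S(t)=\min\Big\{T,\ \sup_{t'\le t}n_S(t')\Big\}\ .$$
An element $u$ is {\bf crowded} at time $t$ if $\sum_{S\ni u}x_Sn^*_S(t)\ge K$. Once crowded, it stays crowded.
We buy $n^*_S(T)/K$ units of every set $S$. This gives the covering inequality in (\ref{e:goal}) for all elements crowded at time $T$.
By Doob's maximal inequality and (\ref{e:par}), the expected purchase is at most
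\begin{equation}\label{e:crowd}
\frac1K\int_0^T\min\Big\{1,\frac{\lambda\rho_S}{y}\Big\}\,dy\le\frac{\lambda\rho_S(1+\ln T)}{K}\le\frac{\rho_S}{b}\ .
\end{equation}

\paragraph{Rounds.}
The other elements are served in $m$ rounds. Each pair $u\in S$ has a {\bf demand} $a_{S,u}\in[0,1]$, initially $1$.
The {\bf load} of $S$ is
$$N_S(t)=p(t)\sum_{u\in S\cap U_t}a_{S,u}\ .$$
From the time the demands are determined, $N_S$ is a martingale of expectation at most $\lambda\rho_S$.
The history of the process includes the auxiliary random choices of earlier rounds.

\begin{lemma}\label{l:round}
Let $0\le h<m$, and let the demands $a$ be determined by time $t_{hJ}$.
There are demands $a'\le a$ determined by time $t_{(h+1)J}$, with loads $N'_S$, and purchases $\psi_S\ge0$, such that:
\begin{itemize}
\item[{\rm(i)}] $\Ex N'_S(T)\le\frac12\Ex N_S(T)$ for every $S$;
\item[{\rm(ii)}] $\Ex\,\psi_S\le4\rho_S/b$ for every $S$;
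\item[{\rm(iii)}] $\sum_{S\ni u}x_S\psi_S\ge\sum_{S\ni u}x_S(a_{S,u}-a'_{S,u})$ for every $u\in U_T$ that is not crowded at time $T$.
\end{itemize}
\end{lemma}

The lemma implies Theorem~\ref{t:collapse}.
Apply it for $h=0,\ldots,m-1$, and then buy $N_S(T)$ units of each $S$, where $N_S$ is the final load.
This last purchase is at least the final demand $a_{S,u}$ of every $u\in S\cap U_T$.
Summing (iii) over the rounds therefore gives the covering inequality in (\ref{e:goal}) for the elements that are not crowded.
By (i), (ii), (\ref{e:par}) and (\ref{e:crowd}),
$$\Ex\,\phi_S\le\frac{\rho_S}b+\frac{4m\rho_S}b+\frac{\lambda\rho_S}{2^m}\le\frac{(4m+2)\rho_S}b\le\frac{\rho_S}L\ .$$
We now prove Lemma~\ref{l:round}.

\paragraph{The starting time.}
Let $B_S=b\lambda\rho_S$, and let $\tau_S$ be the first time $t\ge t_{hJ}$ with $N_S(t)\ge B_S$.
Choose $i$ uniformly from $\{hJ+1,\ldots,hJ+J\}$, independently of everything else, and put $\epsilon=1/(t_i-t_{i-1})$. Then
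\begin{equation}\label{e:eps}
1/T\le\epsilon<1,\qquad\qquad \epsilon\,(T-t_i)=1/(\Gamma^3-1)\ .
\end{equation}
Call $u,v$ {\bf close} if $\kappa(u,v)>\epsilon$; in particular, $u$ is close to itself.
Call $S$ {\bf heavy} if $\tau_S\le t_i$, and {\bf light} otherwise.
For a light $S$ let
$$C_S=p(t_i)^2\sum a_{S,u}a_{S,v}\ ,$$
where the sum is over the ordered close pairs $u,v\in S\cap U_{t_i}$. For a heavy $S$ let $C_S=0$.

\begin{lemma}\label{l:close}
$\Ex\,C_S\le(2B_S/J)\,\Ex N_S(T)$.
\end{lemma}
\begin{proof}
For $u,v\in S$ and $t\ge t_{hJ}$ let
$$f_{uv}(t)=p(t)^2\,\Ex\big[a_{S,u}a_{S,v}\,\one(u,v\in U_t,\ \tau_S>t)\big]\ .$$
Write $\kappa=\kappa(u,v)$. An uncovered pair is hit at rate $2-\kappa$, so $f_{uv}(t)\le e^{\kappa(t-t')}f_{uv}(t')$ for $t'\le t$.
Hence, if $u,v$ are close for a given value of $i$,
$$\int_{t_{i-1}}^{t_i}\kappa f_{uv}(t)\,dt\ \ge\ (1-e^{-\kappa/\epsilon})f_{uv}(t_i)\ \ge\ \tfrac12f_{uv}(t_i)\ .$$
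The intervals $[t_{i-1},t_i]$ do not overlap, so averaging over $i$ gives
$$\Ex\,C_S\le\frac2J\int_{t_{hJ}}^{T}\sum_{u,v\in S}\kappa(u,v)f_{uv}(t)\,dt\ .$$
If $S'$ rings at time $t$, then $N_S$ drops by $p(t)\sum_{u\in S\cap S'\cap U_t}a_{S,u}$.
So by (\ref{e:var}) the integral equals $\Ex\big(N_S(\min\{\tau_S,T\})-N_S(t_{hJ})\big)^2$.
Condition on the history at time $t_{hJ}$. If $N_S(t_{hJ})\ge B_S$, the difference is $0$.
Otherwise the stopped martingale stays in $[0,B_S]$, because $N_S$ has no upward jumps, and its variance is at most $B_SN_S(t_{hJ})$.
Taking expectations finishes the proof.
\qed\end{proof}

\paragraph{Tokens.}
For each light set $S$ consider the following experiment.
Draw $r$ independent entries, each equal to $u\in S\cap U_{t_i}$ with probability $a_{S,u}\,p(t_i)/B_S$ and blank otherwise.
These probabilities sum to less than $1$, since $S$ is light.
Simultaneously erase every entry that is close to another entry.
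Let $\pi_S(A)$ be the probability that the elements left form the set $A$.

We do not sample from $\pi_S$. Rather, for every $A$ with $\pi_S(A)>0$ we create a {\bf token} $\alpha$ of $S$,
with {\bf active set} $A_\alpha=A$ and {\bf mass} $M_\alpha(t_i)=(B_S/r)\,\pi_S(A)$.
The tokens of $S$ have total mass $B_S/r=\rho_S/b$, and no two distinct members of an active set are close.

For a light $S$ and $u\in S\cap U_{t_i}$, let $a'_{S,u}$ be $a_{S,u}$ times the probability that at least one of $r-1$ independent entries is close to $u$.
In all other cases let $a'_{S,u}=0$.
Summing over the $r$ positions at which $u$ can be left, we get for a light $S$ and $u\in S\cap U_{t_i}$ that
\begin{equation}\label{e:init}
\frac1{p(t_i)}\sum_{\alpha\text{ of }S:\ u\in A_\alpha}M_\alpha(t_i)=a_{S,u}-a'_{S,u}\ .
\end{equation}
A union bound gives $N'_S(t_i)\le(r/B_S)\,C_S$. As $J=4r$, Lemma~\ref{l:close} proves (i).

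For a non-empty $F\subseteq S$ with $|F|\le r$ define the {\bf degree}
$$D_{S,F}(t)=p(t)^{-|F|}\sum_{\alpha\text{ of }S:\ F\subseteq A_\alpha}M_\alpha(t)\ ,$$
using the active sets at time $t$. During $[t_i,T]$ the tokens obey three rules.
\begin{itemize}
\item[(R1)] The mass grows according to $dM_\alpha/dt=\mu(A_\alpha)M_\alpha$.
When a set that meets $A_\alpha$ rings, the token is destroyed: its mass becomes $0$ and its active set becomes empty.
\item[(R2)] An element that is crowded is removed at once from all active sets.
\item[(R3)] The first time $D_{S,F}$ reaches its {\bf cap} $r^{2r-|F|}$, we {\bf cut} $S$ to $F$:
every token of $S$ whose active set contains $F$ gets the active set $F$.
If these tokens have total mass $M$, we buy $M/r$ units of $S$.
\end{itemize}
Simultaneous applications of (R2) and (R3) are handled one at a time, recomputing the degrees after each.
These two rules do not change masses, and each pair $S,F$ is cut at most once.
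By (R1), each $M_\alpha$ is a martingale and $A_\alpha\subseteq U_t$.

\begin{lemma}\label{l:cap}
At all times $D_{S,F}\le r^{2r-|F|}\le\Gamma$.
Moreover, in a cut of $S$ to $F$ at time $t$, the tokens that lose a given element $u$ have total mass at most $p(t)M/r$.
\end{lemma}
\begin{proof}
The probability that all elements of $F$ are drawn is at most $(rp(t_i)/B_S)^{|F|}$.
So initially $D_{S,F}\le(r/B_S)^{|F|-1}\le b^{r-1}<r^r$, which is below the cap.
A degree can increase only continuously.
If every active set of a token of $S$ that contains $F$ equals $F$, then $D_{S,F}$ never increases again,
since $\mu(F)\le|F|$ and active sets only shrink.
This holds from the start if $|F|=r$, and otherwise it holds after the cut to $F$. The first claim follows.

In a cut we thus have $|F|<r$ and $M=p(t)^{|F|}r^{2r-|F|}$. Only elements $u\notin F$ are lost,
and the tokens that lose $u$ have mass $p(t)^{|F|+1}D_{S,F\cup\{u\}}\le p(t)M/r$.
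\qed\end{proof}

\paragraph{The share of an element.}
Let $u$ be in the initial active set of a token $\alpha$.
Let $\sigma$ be the time at which (R2) or (R3) removes $u$ from $A_\alpha$, with $\sigma=T$ if this never happens. Put
$$Y_{\alpha,u}(t)=\frac{M_\alpha(\min\{t,\sigma\})}{p(\min\{t,\sigma\})}\ ,\qquad\qquad
Y_u(t)=\sum_{S\ni u}x_S\sum_{\alpha\text{ of }S}Y_{\alpha,u}(t)\ ,$$
where $Y_{\alpha,u}=0$ if $u$ is not in the initial active set. Let $Z_u=|Y_u(T)-Y_u(t_i)|$.

\begin{lemma}\label{l:share}
$\Ex[Z_u\mid u\in U_T]\le1/(b\lambda)$.
\end{lemma}
\begin{proof}
Fix $i$. Conditioning on $u\in U_T$ silences the clocks of the sets containing $u$ and leaves the other clocks unchanged.
While $u\in A_\alpha$, the term $Y_{\alpha,u}$ grows at relative rate $\mu(A_\alpha)-1$.
This is exactly the total rate of the unsilenced clocks that destroy $\alpha$. So $Y_u$ is a martingale.

Fix a time $t$, and let $\delta(S')$ be the drop in $Y_u$ if a set $S'\not\ni u$ rings. For $v\ne u$ let
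$$g(v)=p(t)\sum_{S\ni u,v}x_SD_{S,\{u,v\}}(t)\ .$$
This is the part of $Y_u(t)$ that comes from tokens in which both $u$ and $v$ are active.
By Lemma~\ref{l:cap}, the part in which $u$ is active is $\sum_{S\ni u}x_SD_{S,\{u\}}\le\Gamma$. Hence
$$\delta(S')\le\Gamma,\qquad \delta(S')\le\sum_{v\in S'}g(v),\qquad \sum_vg(v)\le r\Gamma\ .$$
If $g(v)>0$, then $v$ is in $U_t$, is not crowded, and is not close to $u$.
In particular $g(v)\le p(t)\kappa(u,v)\Gamma\le\epsilon\Gamma p(t)$. Since $\epsilon T\ge1$, we obtain
$$\delta(S')\le\min\{\Gamma,\ \epsilon\Gamma n_{S'}(t)\}\le\epsilon\Gamma n^*_{S'}(t)\ .$$
Consequently,
$$\sum_{S'\not\ni u}x_{S'}\delta(S')^2\ \le\ \epsilon\Gamma\sum_vg(v)\sum_{S'\ni v}x_{S'}n^*_{S'}(t)\ \le\ \epsilon r\Gamma^2K\ .$$
By (\ref{e:var}), (\ref{e:eps}) and (\ref{e:par}), the conditional expectation of $Z_u^2$ is at most
$r\Gamma^2K/(\Gamma^3-1)\le2rK/\Gamma\le(b\lambda)^{-2}$.
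\qed\end{proof}

\paragraph{The purchases.}
We let $\psi_S$ be the sum of four amounts, each of expectation at most $\rho_S/b$. This gives (ii).
\begin{enumerate}
\item One unit if $S$ is heavy. By Doob's inequality this has probability at most $\lambda\rho_S/B_S=1/b$.
\item The units bought in the cuts of $S$.
The sets $F$ to which one token is cut are distinct and nested, so the token takes part in at most one cut for each of the fewer than $r$ values of $|F|$.
For each value, optional stopping shows that its expected contribution to the purchase is at most $M_\alpha(t_i)/r$.
The initial masses sum to $\rho_S/b$.
\item The total mass of the tokens of $S$ at time $T$. Its expectation is at most $\rho_S/b$, since masses are martingales.
\item The amount $\sum_{u\in S\cap U_T}Z_u$. By Lemma~\ref{l:share} its expectation is at most $|S|e^{-T}/(b\lambda)\le\rho_S/b$.
\end{enumerate}

To prove (iii), let $u\in U_T$ not be crowded at time $T$, and let $S\ni u$. Then (R2) never removed $u$.
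By Lemma~\ref{l:cap}, the terms $Y_{\alpha,u}(T)$ of the tokens that lost $u$ in one cut of $S$ sum to at most the purchase of that cut.
Every other non-zero term equals $M_\alpha(T)$.
So purchases 2 and 3 contribute at least $Y_u(T)$ to $\sum_{S\ni u}x_S\psi_S$, and purchase 4 contributes at least $Z_u$.
Together they give at least $Y_u(t_i)$, which by (\ref{e:init}) is the sum of $x_S(a_{S,u}-a'_{S,u})$ over the light sets $S\ni u$.
Purchase 1 accounts for the heavy sets.
This proves Lemma~\ref{l:round}, and with it Theorem~\ref{t:collapse}.

\medskip

Theorem~\ref{t:collapse} places the collapse no later than time $\ln k-(\frac12-o(1))\ln\ln\ln k$ for sets of size $k$.
In general it does not occur much earlier.

\begin{proposition}\label{p:limit}
For every large $k$ there is a fractional partition into sets of size $k$ with unit weights such that $\sum_Sx_S=\lp(R)$ and
$\Ex\,\lp(U_t)\ge\lp(R)/16$ for all $0\le t\le\ln k-\ln\ln\ln k$.
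\end{proposition}
\begin{proof}
Let $d=\lceil\ln k\rceil$ and $R=\{1,\ldots,k\}^d$. The sets are the axis-parallel lines, with rate $1/d$. Then $\sum_Sx_S=k^{d-1}=\lp(R)$.
Put $\nu=ke^{-t}\ge\ln\ln k$.
Given $u\in U_t$, the other points of a line through $u$ are uncovered independently, each with probability $e^{-t(d-1)/d}\le e\nu/k$.
Their number $X$ satisfies $\Ex\,2^X\le e^{e\nu}$, so $\Pr[X\ge7\nu]\le e^{-2\nu}\le1/(2d)$.
Call $u\in U_t$ good if every line through $u$ has at most $8\nu$ uncovered points.
The expected number of good points is at least $\nu k^{d-1}/2$, and each line contains at most $8\nu$ of them.
Hence $\Ex\,\lp(U_t)\ge k^{d-1}/16$.
\qed\end{proof}

\section{Algorithm for general thresholds (Theorem~\ref{t:main})}\label{s:main}

A {\bf star} consists of a center $v$ and a non-empty set of edges $e=uv$ that lead to distinct terminals $u$, called its leaves.
Its value is $\max_et^e_v+\sum_{e=uv}t^e_u$. A star contains at most $\Delta+1$ terminals.
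Any collection of stars is activated by an assignment whose value is at most the sum of their values.
Let $\opt$ denote the optimal value of the instance.

\begin{lemma}\label{l:lp}
One can find in polynomial time a fractional partition of $R$, and for each of its sets $S$ a star of value $\val(S)$ that contains $S$,
such that $\sum_S\val(S)x_S\le\opt$.
\end{lemma}
\begin{proof}
Consider the LP of covering $R$ fractionally by stars.
An inclusion minimal $R$-cover activated by an optimal assignment is a union of node disjoint stars, so the LP value is at most $\opt$.

The dual asks for $y\ge0$ on $R$ such that the terminals of each star have total $y$-value at most the value of the star.
To separate, try each center $v$ and each threshold $\ell$ at $v$.
For a terminal $u$ let $\ell_u$ be the least $t^e_u$ over the $uv$-edges with $t^e_v\le\ell$, or $\infty$ if there is none.
The best leaves are all $u$ with $y_u>\ell_u$, or one $u$ maximizing $y_u-\ell_u$ if no such $u$ exists.
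The ellipsoid method thus gives an optimal solution of polynomial support.

Finally we {\bf trim} the solution. Each terminal that is covered more than once fractionally is deleted from some of its sets, until its coverage is exactly $1$.
This requires splitting at most one set per terminal into two copies. Empty sets are discarded.
\qed\end{proof}

For large $k$ let
$$T_k=\ln k-\tfrac12\ln\ln\ln k+9\ln\ln\ln\ln k\ .$$
For $T=T_k$ we have $L=\ln\ln\ln k-o(1)$. Since $\ln\lambda=\frac12L-8\ln L-o(1)$, it follows that $\lambda e^T\ge k$.
Thus $\rho_S\le\max\{1,|S|/k\}$.

Run Algorithm~\ref{alg} on the partition of Lemma~\ref{l:lp}, with $w_S=\val(S)$ and $T=T_{\Delta+1}$, and activate the stars of the chosen sets.
Every $\rho_S$ equals $1$, so by Corollary~\ref{c:round} the expected value is at most $(T_{\Delta+1}+2)\,\opt$. This proves Theorem~\ref{t:main}.
Trimming an optimal solution of the standard {\SC} relaxation and using $T=T_k$ proves Corollary~\ref{c:sc}.

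\section{Hardness for bounded slope (Theorem~\ref{t:hard})}\label{s:hard}

Dinur and Steurer \cite{DS} proved that for every $\epsilon>0$ it is NP-hard to approximate unweighted {\SC} on $n$ elements within $(1-\epsilon)\ln n$.
Suppose that instances of slope at most $\theta$ admit ratio $\gamma<1+\omega$, where $\omega=\omega(\theta)$.
As in \cite{GK}, we call this algorithm repeatedly to solve {\SC}.
By trying all values, we may assume that we know the size $\tau$ of an optimal set cover.

Let $n'$ elements be still uncovered, and make them the terminals. All thresholds at terminals are $1$.
Each set is a non-terminal adjacent to its uncovered elements, with threshold $\omega n'/\tau$.
Each terminal also has a private neighbor with threshold $\theta$.
The slope is at most $\theta$, and $\opt\le(1+\omega)n'$.

Suppose that the returned assignment meets the thresholds of $\beta\tau$ sets, and that these leave $\eta n'$ elements uncovered.
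Those elements must use their private neighbors, so $1+\beta\omega+\theta\eta\le\gamma(1+\omega)$.
Substituting $\theta=\omega e^{1+\omega}$, we get
$$\beta+e^{1+\omega}\eta\le2+\omega-\delta,\qquad\text{where }\ \delta=\frac{(1+\omega-\gamma)(1+\omega)}{\omega}>0\ .$$
(Using a close enough rational in place of $\omega$ in the thresholds only decreases $\delta$ slightly.)
In particular $\beta\le2+\omega$. If $\eta>0$, then $e^{1+\omega}\eta\ge2+\omega+\ln\eta$, and therefore
$$\ln(1/\eta)\ge\beta+\delta\ge(1+\delta')\beta,\qquad\text{where }\ \delta'=\delta/(2+\omega)\ .$$
So $\eta<1$. We add the $\beta\tau$ sets to the cover and repeat until $\eta=0$.
Over all calls but the last, the values $\ln(1/\eta)$ sum to at most $\ln n$.
The cover thus has at most $\big(\frac{\ln n}{1+\delta'}+2+\omega\big)\tau$ sets, which implies P${}={}$NP.

\section{Bounded opening costs (Theorem~\ref{t:fl})}\label{s:fl}

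Take the partition of Lemma~\ref{l:lp}. Every star is centered at a facility.
For a set $S$ let $w_S$ be the opening cost of this facility, let $d_{S,u}$ be its service cost for $u$, and let $d(S)=\sum_{u\in S}d_{S,u}$. Then
\begin{equation}\label{e:bdd}
|S|\,w_S\le\theta\,d(S)\ .
\end{equation}
Put $W=\sum_Sw_Sx_S$, $D_u=\sum_{S\ni u}d_{S,u}x_S$ and $D=\sum_uD_u$, so that $W+D\le\opt$.

Let $\theta$ be large, $k=4\theta/\ln\theta$, and $T=T_k\ge\frac12\ln\theta$.
We first filter as in Lin and Vitter \cite{LV}: delete each client $u$ from the sets with $d_{S,u}>TD_u$, whose total rate is at most $1/T$.
Then multiply all rates by $\xi=T/(T-1)$ and trim.
The new partition satisfies (\ref{e:bdd}), and its fractional opening and service costs are at most $\xi W$ and $\xi D$.

Run Algorithm~\ref{alg} on it with the weights $w_S$.
By Corollary~\ref{c:round}, the bound $\rho_S\le1+|S|/k$, and (\ref{e:bdd}), the expected opening cost is at most
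$$(T+2)\,\xi W+\frac{2\theta}{k}\,\xi D\ \le\ (T+2)\,\xi W+T\xi D\ .$$
A client covered in step 1 is served by the first set containing it that rings.
Each of its sets is first with probability equal to its rate, so these clients pay at most $\xi D$ in expectation.
A client $u$ survives step 1 with probability $e^{-T}$, and then pays at most $TD_u$. This adds at most $D$.
The total is at most $\xi(T+2)(W+D)\le(T+4)\,\opt$, which proves the first statement.

For the second statement we use the following bound, valid for any fractional partition and any $X\subseteq R$:
\begin{equation}\label{e:harm}
\int_0^\infty\Pr[X\cap U_t\ne\emptyset]\,dt\ \le\ \int_0^\infty\big(1-(1-e^{-t})^{|X|}\big)\,dt\ =\ H_{|X|}\ .
\end{equation}
It holds because the events $u\notin U_t$ are increasing in the independent events that the clocks have rung,
and increasing events in a product space are positively correlated \cite{Har}.

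Following Young \cite{You}, run the clocks of the original partition until all clients are covered.
When a set with uncovered clients rings, open its facility and assign these clients to it.
By (\ref{e:harm}) the expected cost is at most $\sum_Sx_S\big(w_SH_{|S|}+d(S)\big)$. By (\ref{e:bdd}),
$$w_SH_{|S|}+d(S)\le\Big(1+\frac{H_{|S|}-1}{1+|S|/\theta}\Big)\big(w_S+d(S)\big)\ ,$$
and the ratio $1+\bom(\theta)$ follows.

\section{Equal thresholds (Theorem~\ref{t:mp})}\label{s:mp}

We combine rounding by stars, as in \cite{CKN}, with the idea of \cite{NS} of paying the values $q_u$ in advance.
Here $q_u$ is the least cost of an edge at $u$.

Take the partition of Lemma~\ref{l:lp}. We may assume that all leaves of the star of $S$ are in $S$.
Indeed, other leaves can be deleted; if none would remain, keep one edge and exchange the roles of its ends.
If the star is a single edge with both ends in $S$, let the center be an end with the smaller value of $q$.

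Start with the assignment $a_u=q_u$ on $R$ and $0$ elsewhere, and run the clocks until all terminals are covered.
When $S$ rings and $I=S\cap U_t$ (just before the ring) is non-empty, raise the assignment so as to cover $I$, at a cost of at most $f_S(I)$ specified below.
Let $f_S(\emptyset)=0$. The expected value of the solution is at most $\sum_Sx_S\,\pay(S)$, where
$$\pay(S)=\sum_{u\in S}q_u+\int_0^\infty\Ex f_S(S\cap U_t)\,dt\ .$$
It suffices to prove that $\pay(S)\le\frac{73}{60}\val(S)$.

We need one inequality. For numbers $z_u\ge0$ ($u\in S$), let $\Phi(z)=\int_0^\infty\Ex\max_{u\in S\cap U_t}z_u\,dt$, where an empty maximum is $0$. Then
\begin{equation}\label{e:layer}
\sum_uz_u+\Phi(z)\le\frac{73}{60}\Big(\sum_uz_u+\max_uz_u\Big)\ .
\end{equation}
To see this, let $j(\ell)$ be the number of elements with $z_u>\ell$.
By (\ref{e:harm}) the left side is at most $\int_0^{\max z}\big(j(\ell)+H_{j(\ell)}\big)\,d\ell$.
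Now use $j+H_j\le\frac{73}{60}(j+1)$. This holds for all $j\ge1$, since $(H_j-1)/(j+1)$ increases up to $j=4$, where it equals $\frac{13}{60}$, and then decreases.

Let the star of $S$ have center $v$ and $j$ leaves. Let $d_u$ be the cost of the edge to the leaf $u$, and let $w=\max_ud_u$.
Thus $\val(S)=w+\sum_ud_u$.

\paragraph{The center is not in $S$.}
We activate the edges to $I$, so $f_S(I)=\sum_{u\in I}(d_u-q_u)+\max_{u\in I}d_u$.
Since $\int_0^\infty\Pr[u\in U_t]\,dt=1$, we get $\pay(S)=\sum_ud_u+\Phi(d)$, and (\ref{e:layer}) applies.

\paragraph{The center is in $S$.}
Write $q=q_v\le\min_ud_u$. Suppose first that $j=1$ and $q>\frac34w$.
We then activate the single edge, at a cost of $P=2w-\sum_{u\in S}q_u\le w/2$.
By (\ref{e:harm}), $\pay(S)\le2w-P+\frac32P\le\frac98\val(S)$.

In all other cases we act as follows.
If $I$ contains leaves, we activate the edges to them, which also covers $v$.
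If $I=\{v\}$, we activate a cheapest edge at $v$, at a cost of at most $q$.
Put $z_u=d_u-q$ for each leaf $u$, put $z_v=\min\{q,w-q\}$, and let $\eta=q-z_v=\max\{0,2q-w\}$. We may take
$$f_S(I)=\sum_{u\in I\setminus\{v\}}(d_u-q_u)+\max_{u\in I}z_u+\eta\,\one(I=\{v\})\ .$$
For any leaf $u$, (\ref{e:harm}) gives
$$\int_0^\infty\Pr[S\cap U_t=\{v\}]\,dt\ \le\ \int_0^\infty\big(\Pr[\{u,v\}\cap U_t\ne\emptyset]-\Pr[u\in U_t]\big)\,dt\ \le\ \tfrac12\ .$$
Since $q+\sum_ud_u=\sum_{u\in S}z_u+jq+\eta$ and $\max_{u\in S}z_u=w-q$, we obtain
\begin{align*}
\pay(S)&\le\sum_{u\in S}z_u+\Phi(z)+jq+\tfrac32\eta\ ,\\
\val(S)&=\sum_{u\in S}z_u+\max_{u\in S}z_u+jq+\eta\ .
\end{align*}
By (\ref{e:layer}) it remains to check that $jq+\frac32\eta\le\frac{73}{60}(jq+\eta)$, that is, $17\eta\le13jq$.
For $j\ge2$ this follows from $\eta\le q$. For $j=1$ we have $q\le\frac34w$, so $\eta\le\frac23q$, which is enough.
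This proves Theorem~\ref{t:mp}.

\end{document}
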